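\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\one}{\boldsymbol{1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcounter{mysection}
\newcommand{\sect}[1]{\refstepcounter{mysection}\paragraph{\themysection. #1}}
\newenvironment{pf}{\par\noindent\textit{Proof:} }{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textsc{Inverse spectral problem for GK integrable systems}}
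\centerline{\textsc{on arbitrary spectral curves.}}
\vspace{7mm}

A connection on a minimal bipartite graph on a torus determines a planar curve and a sheaf on it \cite{KO,GK}. This is the action-angle map of the Goncharov--Kenyon integrable system. Fock \cite{F} inverted it in theta functions for a smooth curve and a generic line bundle, and so proved that it is birational. Here we remove the genericity assumptions. For any minimal graph, whose Newton polygon $\Delta$ has $g$ interior integer points, we prove three statements.
\begin{enumerate}
\item The action-angle map is an isomorphism of the whole torus of connections onto the space of spectral data satisfying one cohomological condition per face. The curve may be singular, reducible or non-reduced. The inverse is given by ratios of finite determinants (Theorem \ref{t:inverse}).
\item The map is Poisson for Beauville's bracket on spectral data, as conjectured by Goncharov and Kenyon (Theorem \ref{t:poisson}).
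\item The inverse problem has a solution for \emph{every} curve with Newton polygon $\Delta$, and the solutions always form a variety of pure dimension $g$ (Theorem \ref{t:onto}).
\end{enumerate}
One might hope that every line bundle on a smooth curve is attained as well, at least in a suitable cluster chart. This is false, see section \ref{s:examples}.

A rational inversion formula for generic data was found by George, Goncharov and Kenyon \cite{GGK}. Positive connections and Harnack curves are treated in \cite{KO,BCT}, and limits of Fock's formula along degenerating real curves in \cite{Ich,Geo}. The injectivity in the first statement is known from mirror symmetry \cite{STWZ,TWZ}, see also \cite{GHZ}. What we add to it is the image and the inverse. The second statement was proved by George and Inchiostro \cite{GI} for $\Delta$ a multiple of the standard triangle, and they leave the general case as a conjecture. To our knowledge the third statement is new. Tau functions of dimer models are also the subject of the recent preprint \cite{Tau}, whose text we have not been able to consult.

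We use Fock's idea of regarding spectral data as a configuration of flags in an infinite dimensional space. The point is that the flags can be built from the graph alone. The residue theorem on the curve is then replaced by a telescoping sum of inverses of the Dirac operator, one for each vertex of $\Delta$, and this works whatever the curve is. We begin with the combinatorics. Background on curves and on intersection indices is collected in the appendix.

\sect{Discrete Dirac operator and minimal graphs.}\label{s:dirac}
Let $T$ be an oriented two-dimensional torus, $M=H_1(T,\ZZ)$ its homology with the intersection form $\langle\,,\rangle$, and $\TT=H^1(T,\CC^\times)$. We write $z^m$ for the character of $\TT$ given by $m\in M$, and $\lambda,\mu$ for the characters of a positive basis. Let $\Gamma\subset T$ be a bipartite graph whose faces are discs, and $\tilde\Gamma$ its lift to the plane. An edge $e$ is oriented from its black end $b(e)$ to its white end $w(e)$.

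A \emph{connection} consists of lines $V_v$ at the vertices and isomorphisms $A_e:V_{b(e)}\to V_{w(e)}$. Connections on $\Gamma$ up to isomorphism form the torus $\YY=H^1(\Gamma,\CC^\times)$. Let $e_1,\dots,e_{2l}$ be the sides of a face $f$ in counterclockwise order, $e_1$ being passed from black to white. The \emph{face weight} is $x_f=\prod_kA_{e_k}^{(-1)^k}$. The subgroup $\TT\subset\YY$ acts on $\YY$ freely, and the quotient is the torus of face weights used in \cite{F}.

Fix \emph{Kasteleyn signs} $\kappa_e=\pm1$, with product $(-1)^{l-1}$ around every $2l$-gon, and put $K_e=\kappa_eA_e$. The \emph{Dirac operator} is
$$\DD=\sum_eK_e:\ \bigoplus_{b\in\tilde\Gamma}V_b\to\bigoplus_{w\in\tilde\Gamma}V_w .$$
It is a map of free $\CC[M]$-modules, with $z^m$ acting as the translation by $m$. Choose lifts of the vertices of $\Gamma$, and let the lift of $e$ go from $b(e)$ to $w(e)+m_e$. Then $\DD$ is the matrix with entries $\DD(z)_{wb}=\sum_{e=bw}K_ez^{m_e}$.

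A \emph{zig-zag} is a path turning maximally right at black vertices and maximally left at white ones (the orientation is opposite to that of \cite{F}). Let $Z$ be the set of zig-zag loops of $\Gamma$. Each corner of a face is passed by exactly one zig-zag. We assume that $\Gamma$ is minimal in the sense of \cite{GK}. We use only the following standard properties of such graphs \cite{Gu,IU,GK}.
\begin{itemize}
\item[(Z1)] The classes of the zig-zag loops are the primitive boundary segments of a convex polygon $\Delta$, oriented counterclockwise. Zig-zags of $\tilde\Gamma$ are simple paths, and two different ones of the same direction have no common vertex.
\item[(Z2)] The zig-zags at the corners around any vertex, read counterclockwise, have distinct directions, which follow the cyclic order of the sides of $\Delta$.
\item[(Z3)] The number of faces of $\Gamma$ is twice the area of $\Delta$.
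\end{itemize}
Number the sides of $\Delta$ counterclockwise by $\rho=1,\dots,s$, taken modulo $s$. The side $\rho$ is the vector $n_\rho h_\rho$ with $h_\rho\in M$ primitive, and we speak of zig-zags of direction $\rho$.

Reverse the cyclic order of the edges at all black vertices. The closed oriented surface $\hat T$ of the new ribbon graph has the zig-zag loops as boundaries of its faces. By (Z3) and Pick's formula its genus is $g$. The monodromies $W_\xi$ along cycles $\xi$ of $\Gamma$ have the Poisson bracket \cite{GK}
\begin{equation}\label{bracket}
\{W_\xi,W_\eta\}=\langle\xi,\eta\rangle_{\hat T}\,W_\xi W_\eta .
\end{equation}

\sect{Discrete Abel map and extremal matchings.}\label{s:abel}
Deform the zig-zags of $\tilde\Gamma$ so that they cut the corners and cross the edges at midpoints. Each then has its black vertices on the left and its white vertices on the right. Number those of direction $\rho$ from right to left as $\alpha_\rho^i$, $i\in\ZZ$. For a face or a vertex $v$ lying between $\alpha_\rho^{i-1}$ and $\alpha_\rho^i$ put $d_\rho(v)=i$. The vector $\bd(v)\in\ZZ^s$ is Fock's \emph{discrete Abel map}, with parallel zig-zags counted together. We have
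\begin{equation}\label{period}
d_\rho(v+m)=d_\rho(v)+n_\rho\langle h_\rho,m\rangle .
\end{equation}
Let $\one_\rho$ be the standard basis of $\ZZ^s$. If a zig-zag of direction $\rho$ cuts a black corner $b$ or a white corner $w$ of a face $f$, then
\begin{equation}\label{corner}
\bd(b)=\bd(f)+\one_\rho,\qquad \bd(w)=\bd(f)-\one_\rho .
\end{equation}
So $\deg\bd=\sum d_\rho$ is constant on faces. We fix a numbering for which this constant is $0$.

Define the \emph{level} $\nu_\rho(v)$ of a vertex to be $d_\rho(v)-1$ if $v$ is a black vertex on a zig-zag of direction $\rho$, and $d_\rho(v)$ otherwise. (These are the shifts used in \cite{GGK} to extend $\DD$ to a toric stack.) All vertices of $\alpha^i_\rho$ have level $i$. The difference $\nu_\rho(w(e))-\nu_\rho(b(e))$ equals $1$ if $b(e)$ lies on a zig-zag of direction $\rho$ and $e$ does not. Otherwise it is $0$, and we call $e$ \emph{$\rho$-flat}. The levels satisfy (\ref{period}), so $\nu_\rho$ and $\nu_{\rho+1}$ take given values at finitely many vertices only.

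Let $\rho^+(e)$ be the direction of the zig-zag passing $e$ from black to white, and $\rho^-(e)$ that of the other zig-zag through $e$. Turning counterclockwise around either end of $e$, we meet the corner of direction $\rho^+(e)$, then $e$, then the corner of direction $\rho^-(e)$. By (Z2) the cyclic intervals $\{\rho^+(e),\dots,\rho^-(e)-1\}$ of the edges at a vertex are nonempty and partition $\ZZ/s\ZZ$. Hence the edges whose interval contains $\rho$ form a perfect matching $\Pi_\rho$. These are the extremal matchings of \cite{Gu,Br,GK}. The chain $\Pi_\rho-\Pi_{\rho-1}$ is the sum of the zig-zags of direction $\rho$, and both matchings match the vertices of such a zig-zag along it. In particular the edges of $\Pi_\rho$ are both $\rho$-flat and $(\rho+1)$-flat.

A \emph{$\rho$-path} is a path in $\tilde\Gamma$ which passes the edges of $\Pi_\rho$ from white to black and all other edges from black to white. The levels $\nu_\rho$ and $\nu_{\rho+1}$ do not decrease along it. The next lemma is essentially known, and we prove it for completeness.

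\begin{lemma}\label{l:match}
(a) A face with $2l$ sides has exactly $l-1$ of them in $\Pi_\rho$.

(b) There are no closed $\rho$-paths, and two vertices are joined by finitely many $\rho$-paths.

(c) For every connection on $\Gamma$ the polynomial $P=\det\DD(z)$ has Newton polygon $\Delta$, up to a shift. Its vertex coefficients are $\pm\prod_{e\in\Pi_\rho}K_e$.
\end{lemma}

\begin{pf}
(a) Let $N_f$ be the number in question. A corner of $f$ of direction $\rho$ has one side in $\Pi_\rho\setminus\Pi_{\rho-1}$ and one in $\Pi_{\rho-1}\setminus\Pi_\rho$, so $N_f$ does not depend on $\rho$. Clearly $N_f\le l$. In case of equality every $\Pi_\rho$ would match all vertices of $f$ along $\partial f$. Every edge belongs to some $\Pi_\rho$, so $\partial f$ would be a connected component of $\tilde\Gamma$, which is absurd. Thus $N_f\le l-1$. Summed over the faces of $\Gamma$, both sides give the number of vertices, by Euler's formula. So equality holds.

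(b) A simple closed $\rho$-path of length $2k$ would bound a closed disc with $V$ vertices, $E$ edges and $F$ faces, all vertices being matched within the disc. Summation over its faces gives $\sum N_f=V-k$, whereas $\sum(l-1)=E-k-F=V-k-1$. This contradicts (a). A $\rho$-path between two given vertices is therefore simple, and it stays in a finite set since $\nu_\rho,\nu_{\rho+1}$ are monotone.

(c) A perfect matching $\Pi$ of $\Gamma$ contributes a term with exponent $m(\Pi)=\sum_{e\in\Pi}m_e$. Since $m(\Pi_\rho)-m(\Pi_{\rho-1})=n_\rho h_\rho$, the points $m(\Pi_\rho)$ are the vertices of $\Delta$. The number of edges of $\Pi$ which are not $\rho$-flat equals $n_\rho\langle h_\rho,m(\Pi)-m(\Pi_\rho)\rangle$, so $m(\Pi)\in\Delta$. If $m(\Pi)=m(\Pi_\rho)$, all edges of $\Pi$ are $\rho$-flat and $(\rho+1)$-flat. A cycle of $\Pi-\Pi_\rho$ would then lift to an infinite $\rho$-path in a finite set. So $\Pi=\Pi_\rho$.
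\end{pf}

By (a) we can take $\kappa_e=-1$ exactly for $e\in\Pi_s$, that is, for $\rho^+(e)>\rho^-(e)$ as elements of $\{1,\dots,s\}$. We do so from now on. Other Kasteleyn signs differ from these by an element of $\TT$.

\sect{Configurations of flags.}\label{s:flags}
A \emph{configuration} is a vector space $H$ with $s$ decreasing filtrations $(F^i_\rho)_{i\in\ZZ}$, such that $\bigcup_iF^i_\rho=H$ and every quotient $F_\rho^i/F_\rho^{i+1}$ is a line. We denote this line by $L_\alpha$, where $\alpha=\alpha^i_\rho$. For $\bd\in\ZZ^s$ put
$$\pi_{\bd}:H\to\bigoplus_\rho H/F_\rho^{d_\rho},\qquad F^{\bd}=\Ker\pi_{\bd}=\bigcap_\rho F_\rho^{d_\rho}.$$
The configuration is \emph{transversal} if $\pi_{\bd(f)}$ is bijective for every face $f$ of $\tilde\Gamma$. In this section we show that transversal configurations are the same as connections on $\tilde\Gamma$. The connections need not be periodic.

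Start with a connection and choose bases in the lines $V_v$. Let $\psi_w$ be the image of the basis vector of $V_w$ in $\Coker\DD$, and put
\begin{equation}\label{direct}
H=\Coker\DD,\qquad F^i_\rho=\operatorname{span}\{\psi_w\mid d_\rho(w)\ge i\}.
\end{equation}
As in Postnikov's boundary measurements \cite{Po}, let $G_\rho(b,w)$ be the sum of the weights of all $\rho$-paths from $w$ to $b$. An edge of $\Pi_\rho$ contributes the factor $K_e^{-1}$ to the weight, and any other edge the factor $-K_e$. The sum is finite by Lemma \ref{l:match}. So $G_\rho$ sends finitely supported functions on white vertices to functions on black vertices. Separating the last or the first steps of a path gives $\DD G_\rho=1$ and $G_\rho\DD=1$ on finitely supported functions. Hence $r_\rho=G_\rho-G_{\rho-1}$ is well defined on $H$, and
\begin{equation}\label{residue}
\sum_\rho r_\rho=0 .
\end{equation}
This is our substitute for the residue theorem.

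\begin{lemma}\label{l:green}
Let $\alpha=\alpha_\rho^i$.

(a) If $\psi\in F_\rho^i$ and $d_\rho(b)\le i$, then $(r_\rho\psi)(b)=0$.

(b) The space $L_\alpha=F^i_\rho/F^{i+1}_\rho$ is a line, spanned by $\psi_w$ for any white $w\in\alpha$. For any black $b\in\alpha$ the form $\psi\mapsto(r_\rho\psi)(b)$ induces an isomorphism $L_\alpha\to\CC$.
\end{lemma}

\begin{pf}
The level $\nu_\rho$ does not decrease along $\rho$-paths or $(\rho-1)$-paths. A path of either kind which stays on the level $i$ cannot leave $\alpha$ after meeting it. On $\alpha$ the two kinds of paths run in opposite directions. On the set $S$ of the remaining vertices of level $i$ they coincide, with the same weights.

(a) Let $d_\rho(w)\ge i$. The vertex $b$ either has level less than $i$ or lies in $S$. So all paths of both kinds from $w$ to $b$ lie in $S$, and $G_\rho(b,w)=G_{\rho-1}(b,w)$.

(b) Along a $\rho$-path in $S$ both $\nu_{\rho-1}$ and $\nu_{\rho+1}$ are nondecreasing. The set $S$ is finite modulo the translation by $h_\rho$, which increases $\nu_{\rho-1}$ and decreases $\nu_{\rho+1}$. Hence only finitely many such paths start at a given vertex.

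Let $w\in S$. The relation in $H$ given by the black vertex matched with $w$ expresses $\psi_w$ through the white vertices which follow $w$ on $\rho$-paths. After finitely many substitutions only vertices on $\alpha$ or of higher level remain. Next, for $b\in\alpha$ with edges $e,e'$ on $\alpha$ we have
\begin{equation}\label{along}
K_e\psi_{w(e)}+K_{e'}\psi_{w(e')}\in F_\rho^{i+1}.
\end{equation}
So any one $\psi_w$ with $w\in\alpha$ spans $L_\alpha$. The form $(r_\rho\psi)(b)$ vanishes on $F^{i+1}_\rho$ by (a). Exactly one path of the two kinds goes from $w$ to $b$, so the value of the form on $\psi_w$ is plus or minus a monomial in the $K_e^{\pm1}$.
\end{pf}

\begin{proposition}\label{p:transversal}
For every connection, (\ref{direct}) is a transversal configuration.
\end{proposition}

\begin{pf}
It is a configuration by Lemma \ref{l:green}. Let $\psi\in F^{\bd(f)}$, and let $b$ be a black corner of $f$ of direction $\rho$. By (\ref{corner}) and Lemma \ref{l:green}(a), $(r_\sigma\psi)(b)=0$ for $\sigma\ne\rho$. By (\ref{residue}) this also holds for $\sigma=\rho$, and then $\psi\in F^{\bd(b)}$ by Lemma \ref{l:green}(b). Hence $\psi\in F^{\bd(f')}$ for all faces $f'$ at $b$, and by induction for all faces. So $\psi$ lies in every $F_\rho^i$, and all $r_\rho\psi$ vanish.

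Represent $\psi$ by a finitely supported function $u$. The function $v=G_\rho u$ does not depend on $\rho$, so all levels are bounded below on its support. By (\ref{period}) the support is finite. Since $u=\DD v$, we get $\psi=0$. Thus $\pi_{\bd(f)}$ is injective.

Let $Q$ be the quotient of $H^{\oplus s}$ by the diagonal, and $Q(\bd)\subset Q$ the image of $\bigoplus F_\rho^{d_\rho}$. Surjectivity of $\pi_{\bd}$ means that $Q(\bd)=Q$. Let $w$ be a white corner of $f$ of direction $\rho$. By Lemma \ref{l:green}(b), $Q(\bd(w))$ is spanned by $Q(\bd(f))$ and by $\psi_w$ placed in the summand $\rho$. In $Q$ the latter vector equals $-\psi_w$ placed in all other summands, and this lies in $Q(\bd(f))$. So $Q(\bd(f))=Q(\bd(w))$, and this subspace is the same for all faces. It therefore contains the image of every $F_\rho^i$, and equals $Q$.
\end{pf}

In the other direction we use the construction of \cite{F}. For a configuration put
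\begin{equation}\label{inverse}
V_w=F^{\bd(w)},\qquad V_b=\Ker\Big(\bigoplus_{e\ni b}V_{w(e)}\to H\Big),
\end{equation}
and let $K_e:V_b\to V_{w(e)}$ be the projections.

\begin{proposition}\label{p:equivalence}
For a transversal configuration, (\ref{inverse}) defines a connection $A_e=\kappa_eK_e$. The constructions (\ref{direct}) and (\ref{inverse}) are mutually inverse up to natural isomorphisms.
\end{proposition}

\begin{pf}
The map $\pi_{\bd}$ is $\pi_{\bd+\one_\rho}$ followed by the quotient by the line $F_\rho^{d_\rho}/F_\rho^{d_\rho+1}$. So transversality and (\ref{corner}) have two consequences. First, $V_w\to L_\alpha$ is an isomorphism for each zig-zag $\alpha$ through $w$. Second, $\pi_{\bd(b)}$ is injective, and $L_\alpha\to C_b=\Coker\pi_{\bd(b)}$ is an isomorphism for each $\alpha$ through $b$.

Let $\alpha_1,\dots,\alpha_l$ be the zig-zags around $b$, and $w_k$ the white end of the edge between $\alpha_k$ and $\alpha_{k+1}$. Identify each $L_{\alpha_k}$ with $C_b$, and $V_{w_k}$ with $L_{\alpha_k}$. The image of $v_k\in V_{w_k}$ under $\pi_{\bd(b)}$ lies in $L_{\alpha_k}\oplus L_{\alpha_{k+1}}$ and vanishes in $C_b$, so it is $(v_k,-v_k)$. Since $\pi_{\bd(b)}$ is injective, $V_b$ is given by $v_1=\dots=v_l$. So it is a line, and all $K_e$ are isomorphisms.

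Suppose the configuration comes from a connection. Then $\psi_w$ spans $F^{\bd(w)}$, and $\DD$ identifies the original line at $b$ with the kernel in (\ref{inverse}). So we recover the connection.

Conversely, start with a transversal $(H,F)$, and let $(H',F')$ be the configuration of the connection (\ref{inverse}). The inclusions $V_w\subset H$ induce a map $H'\to H$ respecting the filtrations. It is an isomorphism on each $L_\alpha$, since both lines are identified with $V_w$ for $w\in\alpha$. The filtrations are exhaustive, so all maps $H'/F'^{\,i}_\rho\to H/F^i_\rho$ are isomorphisms. Both configurations are transversal, the first by Proposition \ref{p:transversal}. Hence $H'\to H$ is an isomorphism, and it identifies the filtrations.
\end{pf}

\sect{General solution.}\label{s:general}
Let $X\supset\TT$ be the toric surface of $\Delta$ without its fixed points, and $D_\rho$ its boundary divisors (appendix \ref{a:curves}). \emph{Spectral data} consist of
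\begin{itemize}
\item a curve $\Sigma\subset X$ defined by an arbitrary Laurent polynomial with Newton polygon $\Delta$;
\item a coherent sheaf $\LL$ on $X$, pure of dimension one, with support divisor $\Sigma$ and $\chi(\LL)=0$;
\item for each $\rho$, a chain of subsheaves $\LL=\LL_\rho^0\supset\dots\supset\LL_\rho^{n_\rho}=\LL(-D_\rho)$ with quotients of length one.
\end{itemize}
The quotient $\LL^i_\rho/\LL_\rho^{i+1}$ is supported at a point at infinity of $\Sigma$, which we label by the loop covered by $\alpha_\rho^i$. For smooth $\Sigma$ the data are just a line bundle of degree $g-1$ and such a labelling. For reduced $\Sigma$ the sheaf is torsion free of rank one. The chains are a parabolic structure, which takes the place of the toric stack of \cite{TWZ,GGK}.

As explained in appendix \ref{a:curves}, spectral data are determined by a configuration in the $\CC[M]$-module $H=\Gamma(\TT,\LL)$, which satisfies
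\begin{equation}\label{equivariant}
z^mF_\rho^i=F_\rho^{i+n_\rho\langle h_\rho,m\rangle}.
\end{equation}
They also define twisted sheaves $\LL(-\bd)$, whose $H^0$ and $H^1$ are the kernel and the cokernel of $\pi_{\bd}$.

For a connection on $\Gamma$, the configuration (\ref{direct}) satisfies (\ref{equivariant}). Each $F^i_\rho$ is a finitely generated module over the coordinate ring of $U_\rho=\TT\cup D_\rho$, and its restriction to $\TT$ is $H$. So the modules $F_\rho^0$ glue to a coherent sheaf $\LL$, and the $F^i_\rho$ give the chains. On $\TT$ this sheaf is the cokernel of a square matrix with determinant $P\ne0$, and it has no sections supported on $D_\rho$. Hence it is pure, and its support divisor is the curve of $P$. The Newton polygon is $\Delta$ by Lemma \ref{l:match}, and $\chi(\LL)=\chi(\LL(-\bd(f)))=0$ by Proposition \ref{p:transversal}. This defines the \emph{action-angle map} at every point of $\YY$.

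We now compute the connection (\ref{inverse}) of transversal spectral data on any given finite part of $\tilde\Gamma$. Take $\ba\in\ZZ^s$ such that $\ba\le\bd(v)$ componentwise for all vertices and faces in this part or adjacent to it. By transversality $F^{\ba}=H^0(\LL(-\ba))$ has dimension $N=-\deg\ba$. Choose a basis $u_1,\dots,u_N$ of it. Choose also linear forms $\ell^i_\rho$ on $H$ vanishing on $F_\rho^{i+1}$ but not on $F^i_\rho$. On a smooth curve one can take Laurent coefficients at infinity. For $\bd\ge\ba$ of degree zero put
\begin{equation}\label{tau}
\tau(\bd)=\det\big(\ell_\rho^i(u_j)\big),\qquad a_\rho\le i<d_\rho,\quad 1\le j\le N,
\end{equation}
with the rows $(\rho,i)$ in lexicographic order. It is nonzero exactly when $F^{\bd}=0$. Write $\tau_f=\tau(\bd(f))$.

For a white vertex the same recipe gives $N-1$ rows. Add $(u_1,\dots,u_N)$ as the last row, and let $\psi_w\in V_w$ be the resulting vector-valued determinant. If $w\in\alpha^i_\rho$, moving the last row to its place gives
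\begin{equation}\label{cramer}
\ell^i_\rho(\psi_w)=(-1)^{\sum_{\sigma>\rho}(d_\sigma(w)-a_\sigma)}\,\tau(\bd(w)+\one_\rho).
\end{equation}
In particular $\psi_w$ is a basis of $V_w$.

Let $e,e'$ be consecutive edges at $b$ in counterclockwise order. Let $f$ be the face between them, with the corner cut by $\alpha^i_\rho$, and let $f^-,f^+$ be the other faces adjacent to $e,e'$ respectively. Then $\bd(w(e))=\bd(b)-\one_{\rho^+(e)}-\one_\rho$ and $\bd(w(e'))=\bd(b)-\one_\rho-\one_{\rho^-(e')}$. By (\ref{cramer}) and our choice of $\kappa$, the values of $\ell^i_\rho$ on $\psi_{w(e)}$ and $\psi_{w(e')}$ are $\kappa_e\tau_{f^-}$ and $-\kappa_{e'}\tau_{f^+}$, up to a common sign. Now (\ref{along}) reads $A_e\tau_{f^-}=A_{e'}\tau_{f^+}$. So the product of $A_e$ with the $\tau$'s of the two adjacent faces is the same for all edges at $b$. A choice of basis in $V_b$ makes it equal to $1$. Thus, if an edge $e$ separates the faces $f$ and $f'$, and $f_k$ is the neighbour of $f$ across its side $e_k$, then
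\begin{equation}\label{formula}
A_e=\frac1{\tau_f\,\tau_{f'}},\qquad
x_f=\frac{\tau_{f_1}\tau_{f_3}\cdots\tau_{f_{2l-1}}}{\tau_{f_2}\tau_{f_4}\cdots\tau_{f_{2l}}}.
\end{equation}
The connection descends to $\Gamma$ through the isomorphisms $z^m:V_v\to V_{v+m}$.

\begin{theorem}\label{t:inverse}
The action-angle map is a bijection from $\YY$ onto the set of isomorphism classes of spectral data such that
\begin{equation}\label{condition}
H^0\big(\LL(-\bd(f))\big)=0\quad\text{for every face $f$ of }\Gamma .
\end{equation}
The inverse map is given by (\ref{formula}). The same holds in families, so the map is an isomorphism onto the open part (\ref{condition}) of the moduli space of spectral data.
\end{theorem}

\begin{pf}
By (\ref{period}) and (\ref{equivariant}), the sheaf $\LL(-\bd(f))$ does not depend on the lift of $f$, up to isomorphism. Its Euler characteristic is zero, so (\ref{condition}) means transversality. The isomorphisms of Proposition \ref{p:equivalence} are natural, hence commute with translations. So transversal configurations with an action (\ref{equivariant}) of $M$ correspond to $M$-equivariant connections on $\tilde\Gamma$, that is, to connections on $\Gamma$. This proves the first statement, and the formula was derived above.

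A family over a finitely generated $\CC$-algebra $\Lambda$ is a flat sheaf with proper support, together with chains having flat quotients, whose fibres are spectral data. The proofs of section \ref{s:flags} divide only by the $K_e$. They remain valid over $\Lambda$ if a line means an invertible module. By cohomology and base change, (\ref{condition}) is an open condition, and if it holds on all fibres then the maps $\pi_{\bd(f)}$ are bijective over $\Lambda$. So such a family gives a connection over $\Lambda$.

Conversely, for a connection over $\Lambda$ the modules $H/F^i_\rho$ are successive extensions of invertible modules, hence projective. By transversality $H$ is projective, and the $F_\rho^i$ are direct summands of it. So $\LL$ is flat, and its construction commutes with base change. Its support is proper because the vertex coefficients of $P$ are units.
\end{pf}

For smooth $\Sigma$ the condition (\ref{condition}) removes one translate of the theta divisor per face, as in Beauville's description of isospectral polynomial matrices \cite{Be}. In this case (\ref{formula}) is an algebraic form of Fock's formula, since both compute the connection (\ref{inverse}). The condition is the analogue of the vanishing on faces of the alternating sheaves of \cite{STWZ}.

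\sect{Poisson brackets.}\label{s:poisson}
Let $c_\alpha$ be the value of $z^{h_\rho}$ at the point at infinity labelled by a loop $\alpha$ of direction $\rho$. It is the eigenvalue of $z^{h_\rho}$ on $L_\alpha$. By (\ref{along}) it equals $W_\alpha^{-1}$ up to a fixed sign, so it is a Casimir function. We have the exact sequence
\begin{equation}\label{leaves}
1\to H^1(\hat T,\CC^\times)\to\YY\xrightarrow{(W_\alpha)}(\CC^\times)^Z\xrightarrow{\ \prod\ }\CC^\times\to1 .
\end{equation}
Hence the common level sets of the $c_\alpha$ are tori of dimension $2g$, and they are the symplectic leaves of (\ref{bracket}).

Fix a white vertex $w_0$. If $\Sigma$ is smooth, $\psi_{w_0}$ is a nonzero section of the line bundle $\LL(-\bd(w_0))$ of degree $g$. Call a connection \emph{regular} if $\Sigma$ is smooth and this section has $g$ distinct zeros $\gamma_k=(\lambda_k,\mu_k)$, all in $\TT$. This is a Zariski open condition.

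Regular connections exist on every leaf if $g\ge1$. Indeed, appendix \ref{a:curves} provides a smooth curve with the prescribed points at infinity. Define $\LL$ by $\LL(-\bd(w_0))=\mathcal{O}(\gamma_1+\dots+\gamma_g)$ with generic $\gamma_k$. This line bundle is generic, so it satisfies (\ref{condition}) and Theorem \ref{t:inverse} applies.

Beauville's bracket on spectral data is the one for which the points at infinity are Casimirs and the $\gamma_k$ are separated variables in the sense of Sklyanin \cite{Sk}, see \cite[\S1.2]{GI}. So the conjecture of Goncharov and Kenyon is the following statement.

\begin{theorem}\label{t:poisson}
Near every regular connection
$$\{\log\lambda_k,\log\mu_l\}=\delta_{kl},\qquad\{\lambda_k,\lambda_l\}=\{\mu_k,\mu_l\}=0 .$$
\end{theorem}

\begin{pf}
A \emph{flow} is a function $\xi$ on edges whose sum at each vertex is zero. Flows on $\Gamma$ form the space $H_1(\Gamma,\CC)$. They are identified with covectors $\sum\xi_e\,d\log A_e$ on $\YY$, and the Poisson pairing of covectors is $\langle\,,\rangle_{\hat T}$. The class of $\xi$ in $T$ is $[\xi]=\sum\xi_em_e$. We first find the flows representing the differentials of $\gamma=\gamma_k$.

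Let $\DD'$ be the matrix $\DD$ without the row $w_0$. Its cokernel $H/\CC[M]\psi_{w_0}$ is the structure sheaf of the reduced set $\{\gamma_1,\dots,\gamma_g\}$. So $\DD'(\gamma)$ has a one-dimensional left kernel, spanned by some $\psi$, and a two-dimensional right kernel $\Phi$. Put $\psi(w_0)=0$. Extend $\psi$ and $\phi\in\Phi$ to $\tilde\Gamma$ by $\psi(w+m)=\gamma^m\psi(w)$ and $\phi(b+m)=\gamma^{-m}\phi(b)$, and set
$$(\psi|\phi)_e=\psi(w(e))\,K_e\,\phi(b(e)).$$
This is a periodic flow. The sums at black vertices vanish by the equation for $\psi$. The sums at white vertices vanish by the equation for $\phi$, except at the lifts of $w_0$, where $\psi=0$.

Differentiate the identity $\psi\,\DD'(\gamma)=0$ and apply the result to $\phi$. For $\xi=(\psi|\phi)$ we get
$$\sum_e\xi_e\,\big(d\log A_e+d\log\gamma^{m_e}\big)=0 .$$
The map $\Phi\to M\otimes\CC$, $\phi\mapsto[\xi]$, is onto. Otherwise there is a nonzero tangent vector $u$ to $\TT$ at $\gamma$ such that $\psi\,\partial_u\DD'$ vanishes on $\Phi$, and so has the form $-\psi_1\DD'(\gamma)$. Then $\psi+\epsilon\psi_1$ maps $\Coker\DD'$ onto the structure sheaf of the double point in the direction $u$, which is impossible. Thus for every $m\in M$ the covector $-d\log\gamma^m$ is a flow $(\psi|\phi)$ of class $m$.

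Let $\xi=(\psi|\phi)$ and $\eta=(\psi'|\phi')$ represent $-d\log\gamma_k^m$ and $-d\log\gamma_l^{m'}$. Exchange their white factors:
$$\xi^*=(\psi'|\phi),\qquad\eta^*=(\psi|\phi').$$
These are flows on $\tilde\Gamma$, for the same reason as above. Under translations they are multiplied by the characters $\gamma_l/\gamma_k$ and $\gamma_k/\gamma_l$ of $M$. Consider the local intersection indices $\delta_v$ of appendix \ref{a:flows}, which are bilinear and skew. At a white vertex $\psi$ and $\psi'$ are scalar factors, and at a black vertex so are $\phi$ and $\phi'$. Hence
$$\delta_w(\xi^*,\eta^*)=\delta_w(\xi,\eta),\qquad\delta_b(\xi^*,\eta^*)=-\delta_b(\xi,\eta).$$
By (\ref{local}), the exchange turns the intersection index on $\hat T$ into that on $T$:
$$\{\log\gamma_k^m,\log\gamma_l^{m'}\}=\langle\xi,\eta\rangle_{\hat T}=\sum_{v\in\Gamma}\delta_v(\xi^*,\eta^*).$$
For $k\ne l$ this is zero by Lemma \ref{l:twisted}. For $k=l$ we take $\psi'=\psi$, and the sum is $\langle[\xi],[\eta]\rangle=\langle m,m'\rangle$.
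\end{pf}

\sect{Existence of a solution for every curve.}\label{s:onto}
On a reducible or non-reduced curve it is not evident that any sheaf satisfies (\ref{condition}). We shall deduce this from Theorem \ref{t:poisson}.

Normalize $P=\sum p_mz^m$ by making one vertex coefficient equal to $1$. The numbers $c_\alpha$ are the roots of the restrictions of $P$ to the sides of $\Delta$, so they determine the boundary coefficients. Going once around $\Delta$ shows that the only constraint on them is $\prod(-c_\alpha)=1$. Thus curves with labelled points at infinity form the variety
$$\mathcal{B}=\Big\{c\in(\CC^\times)^Z\ \Big|\ \prod(-c_\alpha)=1\Big\}\times\CC^g .$$
The coordinates on $\CC^g$ are the interior coefficients of $P$, which are the Hamiltonians. By (\ref{leaves}), the image of $\YY$ in $(\CC^\times)^Z$ is a level set of the product, so it is the whole first factor of $\mathcal B$.

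Let $g\ge1$. Fix any leaf $Y$, and let $p:Y\to\CC^g$ be the Hamiltonians. The monodromies $y_1,\dots,y_{2g}$ along cycles representing a symplectic basis of $H_1(\hat T,\ZZ)$ identify $Y$ with $(\CC^\times)^{2g}$. Regular connections are dense in $Y$, and on them Theorem \ref{t:poisson} gives
\begin{equation}\label{omega}
\omega:=\sum_{j=1}^gd\log y_j\wedge d\log y_{g+j}=\sum_{k=1}^gd\log\lambda_k\wedge d\log\mu_k .
\end{equation}
By resolution of singularities we can embed $Y$ as a dense open subset in a smooth variety $\bar Y$, so that $p$ extends to a proper map $\bar Y\to\CC^g$ and $\bar Y\setminus Y$ is a divisor with simple normal crossings.

\begin{lemma}\label{l:nopoles}
The form $\omega$ is regular on $\bar Y$.
\end{lemma}

\begin{pf}
The form has at most logarithmic poles, so we must show that its residue on each boundary component $E$ is zero. Normalize $\bar Y$ in a finite extension of $\CC(Y)$ containing all $\lambda_k,\mu_k$, and take a divisor $E'$ over $E$. The residue on $E'$ is a positive multiple of the pull-back of the residue on $E$. So it suffices to treat, on $E'$, one term $d\log\lambda\wedge d\log\mu$ of (\ref{omega}), with $\gamma=(\lambda,\mu)$. Its residue is
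$$d\log\big(\mu^{\ord\lambda}\lambda^{-\ord\mu}\big)\big|_{E'},$$
and we compute it from the Newton polygon in the classical way (cf.\ \cite{CCGLS}).

If the linear form $u(m)=\ord\gamma^m$ is zero, the residue vanishes. Otherwise consider the equation $\sum p_m\gamma^m=0$. The interior coefficients have nonnegative order. The boundary coefficients are constants, nonzero at the vertices. The terms of the lowest order must cancel, so $u$ attains its minimum on $\Delta$ along a whole side $\rho$, and $\gamma^{h_\rho}|_{E'}$ is one of the constants $c_\alpha$. The monomial under the logarithm has order zero, so it is a power of $\gamma^{h_\rho}$. It is therefore constant on $E'$.
\end{pf}

\begin{theorem}\label{t:onto}
The map $\YY\to\mathcal{B}$ is surjective and flat, with all fibres of pure dimension $g$. In particular, for any minimal graph, every Laurent polynomial with Newton polygon $\Delta$ is, up to a monomial factor, the determinant of the Dirac operator of some connection.
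\end{theorem}

\begin{pf}
For $g=0$ the map is an isomorphism by (\ref{leaves}). For $g\ge1$ we show that on each leaf $Y$ there are monomials $\chi_1,\dots,\chi_g$ in the $y_j$ such that
$$(p,\chi):Y\to\CC^g\times(\CC^\times)^g$$
is a finite map.

To a boundary component $E$ of $\bar Y$ attach the vector $v_E=(\ord_Ey_j)\in\ZZ^{2g}$. Suppose that two components meet and have local equations $t_1,t_2$. On their intersection the coefficient of $d\log t_1\wedge d\log t_2$ in $\omega$ is the standard symplectic product of their vectors. By Lemma \ref{l:nopoles} it is zero. So for every $q\in\bar Y$ the vectors $v_E$ with $E\ni q$ span an isotropic subspace $I_q\subset\mathbb{Q}^{2g}$, and $\dim I_q\le g$. There are finitely many such subspaces. Hence there is a linear map $\ZZ^{2g}\to\ZZ^g$ injective on each of them. Take its rows as the exponents of $\chi_1,\dots,\chi_g$.

We check the valuative criterion of properness. Let $y(t)$ be a $\CC((t))$-point of $Y$ such that $(p,\chi)(y(t))$ has a limit at $t=0$. Then $y(t)$ has a limit $q\in\bar Y$. Near $q$ each $y_j$ is a unit times a monomial in the equations of the boundary, so the vector $v=(\ord_ty_j(t))$ lies in $I_q$. All $\chi_i(y(t))$ have order zero, so our linear map kills $v$. Thus $v=0$, and the limit lies in $Y$.

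A proper map of affine varieties is finite. Both varieties are irreducible of dimension $2g$, so $(p,\chi)$ is surjective. Hence $p$ is surjective, and its fibres are finite over $(\CC^\times)^g$. This holds on every leaf. So $\YY\to\mathcal{B}$ is a surjection of smooth varieties whose fibres have dimension at most $g=\dim\YY-\dim\mathcal{B}$. Such a map is flat, with fibres of pure dimension $g$.
\end{pf}

\sect{Examples.}\label{s:examples}
Take first the non-reduced curve $(1+\lambda+\mu)^n=0$. Let $\LL=V\otimes\mathcal{O}(-1)$ on the line $1+\lambda+\mu=0$, with $\dim V=n$. The three chains of subsheaves are three complete flags $V^i_\rho\subset V$, indexed by codimension. For $\bd$ of degree zero, the remainders $i,j,k$ of its components modulo $n$ add up to $0$, $n$ or $2n$. In these three cases $H^0(\LL(-\bd))$ is respectively
$$0,\qquad V_1^i\cap V_2^j\cap V_3^k,\qquad\Ker\big(V_1^i\oplus V_2^j\oplus V_3^k\to V\big).$$
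So (\ref{condition}) holds for flags in general position. Thus the fibre over this curve contains the space of generic triples of flags studied in \cite{FG}, whose dimension is indeed $g=(n-1)(n-2)/2$.

The second example shows that Theorem \ref{t:onto} has no analogue for line bundles. It uses the symmetry obstruction of \cite{CGSS}. Let $\Delta$ be the Toda polygon with vertices $(\pm1,0),(0,\pm1)$, and let $\Sigma$ be the smooth elliptic curve
$$\lambda+\lambda^{-1}+2(\mu+\mu^{-1})=0 .$$
All $n_\rho$ equal $1$, so there are no chains to choose. The data $(\Sigma,\mathcal{O}_\Sigma)$ are fixed by $\iota=(-1,-1)\in\TT$. The action-angle map is injective and $\TT$-equivariant, and $\TT$ acts freely on $\YY$. So these data are attained for no minimal graph and no numbering of its zig-zags.

Other cluster charts do not help. Such a chart is a copy of $\YY$, related to the original by a composition of maps $W_\eta\mapsto W_\eta(1+W_\xi)^{\pm\langle\xi,\eta\rangle_{\hat T}}$ with $[\xi]=0$. These maps commute with $\TT$ and restrict to birational symplectic maps of each leaf. Suppose that in such a chart the action-angle map is defined at a point $y$ and has there the value $(\Sigma,\mathcal{O}_\Sigma)$. Then it has the same value at $\iota y\ne y$, which lies on the same leaf $Y$.

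On $Y$ the map is birational onto the surface of pairs consisting of a smooth curve of the pencil $\lambda+\lambda^{-1}+2(\mu+\mu^{-1})=\mathrm{const}$ and a point $\gamma_1$ on it. The form $d\log\lambda\wedge d\log\mu$ is regular on this smooth surface, by the computation of Lemma \ref{l:nopoles}. It pulls back to the nondegenerate form $\omega$. So the map is a local isomorphism at both $y$ and $\iota y$, which contradicts birationality. We do not know whether symmetry is the only obstruction of this kind.

\bigskip
\noindent\textbf{\large Appendix}
\setcounter{mysection}{0}
\renewcommand{\themysection}{\Alph{mysection}}

\sect{Sheaves on planar curves.}\label{a:curves}
The monomials $z^m$ with $\langle h_\rho,m\rangle\ge0$ span a ring $\CC[x^{\pm1},y]$, where $x=z^{h_\rho}$. Its spectrum $U_\rho$ is the union of $\TT$ and the divisor $D_\rho=\{y=0\}$. Gluing the $U_\rho$ along $\TT$ gives the smooth surface $X$. A polynomial $P$ with Newton polygon $\Delta$, divided by a monomial, has the form $P_0(x)+yP_1(x)+\dots$, where $\deg P_0=n_\rho$ and $P_0(0)\ne0$. These local equations define a divisor $\Sigma\subset X$ containing no $D_\rho$. It is a projective curve, since its closure in the toric surface of $\Delta$ misses the fixed points. If it is smooth, it is connected of genus $g$.

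If $g\ge1$, the curve can be made smooth by changing only interior coefficients. A singular point on $D_\rho$ is a multiple root of $P_0$ at which $P_1$ vanishes, and this requires $n_\rho\ge2$. In that case $\Delta$ has an interior integer point at height one over the side. Indeed, take an interior integer point at a height $k\ge2$. The triangle it forms with the side meets the line of height one in a closed segment of length $n_\rho(1-1/k)\ge1$, lying in the interior of $\Delta$. So smoothness at infinity holds outside finitely many hyperplanes in the space of interior coefficients. Smoothness in $\TT$ is then achieved by varying a single interior coefficient $p_m$, since $z^{-m}P$ has finitely many critical values.

A sheaf $\LL$ with one-dimensional support is \emph{pure} if it has no nonzero subsheaf of finite length. On a smooth surface it is then locally the cokernel of a square matrix. The determinant defines its \emph{support divisor}. Let this divisor be $\Sigma$. Restricting the matrix to $D_\rho$ shows that $\LL/\LL(-D_\rho)$ has length $n_\rho$ and is supported at the roots of $P_0$, with their multiplicities. By purity $y$ acts injectively, so $\Gamma(U_\rho,\LL)$ embeds in $H=\Gamma(\TT,\LL)$.

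For spectral data put $F^i_\rho=\Gamma(U_\rho,\LL^i_\rho)$ for $0\le i\le n_\rho$, and extend this by $F_\rho^{i+n_\rho}=yF_\rho^i$. We get a configuration satisfying (\ref{equivariant}), and the data are recovered from it by gluing. Let $\LL(-\bd)$ be the sheaf glued from the modules $F_\rho^{d_\rho}$. Then $\chi(\LL(-\bd))=\chi(\LL)-\deg\bd$. For the inclusion $j:\TT\to X$ there is an exact sequence
$$0\to\LL(-\bd)\to j_*j^*\LL\to\bigoplus_\rho H/F^{d_\rho}_\rho\to0 .$$
The middle term has no higher cohomology, since $j$ and $\TT$ are affine. Hence $H^0(\LL(-\bd))=\Ker\pi_{\bd}$ and $H^1(\LL(-\bd))=\Coker\pi_{\bd}$.

\sect{Intersection of flows.}\label{a:flows}
Let $\xi_j,\eta_j$ be the values of two flows on the edges at a vertex $v$, listed counterclockwise on $T$. Put
$$\delta_v(\xi,\eta)=\frac12\sum_{j<k}(\xi_j\eta_k-\xi_k\eta_j).$$
This does not depend on the initial edge, since $\sum\xi_j=\sum\eta_j=0$. It changes sign when the cyclic order is reversed. The intersection index of two cycles on a ribbon graph is the sum of these local indices (see the appendix of \cite{GK}). So for flows on $\Gamma$
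\begin{equation}\label{local}
\langle[\xi],[\eta]\rangle=\sum_w\delta_w(\xi,\eta)+\sum_b\delta_b(\xi,\eta),\qquad
\langle\xi,\eta\rangle_{\hat T}=\sum_w\delta_w(\xi,\eta)-\sum_b\delta_b(\xi,\eta).
\end{equation}

\begin{lemma}\label{l:twisted}
Let $\xi,\eta$ be flows on $\tilde\Gamma$ which translations multiply by a character $\theta\ne1$ of $M$ and by $\theta^{-1}$, respectively. Then the periodic function $\delta_v(\xi,\eta)$ has zero sum over the vertices of $\Gamma$.
\end{lemma}

\begin{pf}
In the plane $\xi=\sum_fq(f)\,\partial f$, where the function $q$ is unique up to a constant. Take $m_0$ with $\theta(m_0)\neq1$. Exactly one choice of the constant gives $q(f+m_0)=\theta(m_0)q(f)$. By this uniqueness $q(f+m)=\theta(m)q(f)$ for all $m$. So $q(f)\,\delta_v(\partial f,\eta)$ is invariant under simultaneous translations of $f$ and $v$, and
$$\sum_{v\bmod M}\delta_v(\xi,\eta)=\sum_{f\bmod M}q(f)\sum_{v\in\tilde\Gamma}\delta_v(\partial f,\eta).$$
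Each inner sum is the intersection index in the plane of a boundary with a locally finite cycle, so it vanishes.
\end{pf}

\end{document}
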